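\documentclass{amsart}
\usepackage{amssymb}

\newcommand\RR{\mathbb{R}}
\newcommand\sphere{\mathbb{S}}
\newcommand\pa{\partial}
\newcommand\ep{\epsilon}
\newcommand\CI{{\mathcal C}^{\infty}}
\newcommand\bcon{{\mathcal A}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cS{{\mathcal S}}
\newcommand{\bh}{\mathrm{bh}}
\newcommand{\ds}{\mathrm{dS}}
\newcommand{\oM}{\overline{\mathsf{M}}}
\newcommand{\tM}{\widetilde{\mathsf{M}}}
\newcommand{\tfp}{\mathrm{tf}_+}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A decreasing energy on de Sitter-Schwarzschild space]
{Exponential decay of waves on de Sitter-Schwarzschild space from a
decreasing energy}
\author{Claude}
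\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Melrose, S\'a Barreto and Vasy that
smooth waves on de Sitter-Schwarzschild space converge exponentially to a
constant, with all derivatives and up to the horizons. A one-dimensional
Hardy inequality replaces the resolvent and Morawetz estimates on which
earlier proofs depend.
\end{abstract}

\maketitle

\section{Introduction}

This paper contains an elementary proof of the main theorem of \cite{MSV},
on the late time behavior of waves outside a de Sitter-Schwarzschild black
hole. The static region of this space-time is $M=\RR_t\times X$, where
$X=(r_\bh,r_\ds)_r\times\sphere^2_\omega$, and its metric is
\begin{equation}\label{eq:metric}
g=\mu\,dt^2-\mu^{-1}\,dr^2-r^2\,d\omega^2,\qquad
\mu=1-\frac{2m}{r}-\frac{\Lambda r^2}{3}.
\end{equation}
Here $m>0$ and $0<9m^2\Lambda<1$, so that $\mu$ has two positive zeros
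$r_\bh<r_\ds$, both simple. We write $I=[r_\bh,r_\ds]$ and
$\bar X=I\times\sphere^2$. With $\Delta_\omega\geq0$ the Laplacian of the
round sphere, the wave operator is
\begin{equation}\label{eq:box}
\Box=\mu^{-1}\pa_t^2-r^{-2}\pa_r\,r^2\mu\,\pa_r+r^{-2}\Delta_\omega .
\end{equation}

To state the result we need the part of the compactification $\oM$ of
\cite{MSV} which lies near future infinity. At either endpoint of $I$ let
$\lambda$ be the value of $|\mu'|/2$, and near that endpoint set
\begin{equation}\label{eq:kruskal}
s_\pm=\mu^{1/2}e^{\pm\lambda t}.
\end{equation}
In the coordinates $(s_+,s_-,\omega)$ the metric continues smoothly across
the horizons $s_\pm=0$. Doing this at both ends gives a space-time
$\tM^\circ\supset M$. Next let
\[
x=f(r)e^{-t},
\]
where $f$ is smooth and positive on $(r_\bh,r_\ds)$ and equals
$\mu^{-1/(2\lambda)}$ near each end. There $x=s_+^{-1/\lambda}$ and
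$\mu=s_+s_-$. Hence $(x,r,\omega)$ is a diffeomorphism from the union of
$M$ and the two future horizons $\{s_-=0,\ s_+>0\}$ onto
$(0,\infty)\times\bar X$. The \emph{future temporal face} $\tfp$ is attached
at $x=0$, and the sets $[0,x_0]\times\bar X$ are neighborhoods of it in
$\oM$.

Decay is measured in the conormal spaces $\bcon^\ep_{\tfp}(\oM)$. Let
$\Omega_1,\Omega_2,\Omega_3$ be the standard rotation vector fields on
$\sphere^2$. A function $v$ belongs to $\bcon^\ep_{\tfp}(\oM)$ near $\tfp$
if, for some $x_0>0$,
\begin{equation}\label{eq:conormal}
V_1\cdots V_k\,v\in
x^\ep L^2\Big((0,x_0]\times\bar X;\ \frac{dx}{x}\,dr\,d\omega\Big)
\end{equation}
for all $k\geq0$ and all
$V_i\in\{x\pa_x,\pa_r,\Omega_1,\Omega_2,\Omega_3\}$. These vector fields
generate the ones tangent to $\tfp$, whether $x$ or a positive power of $x$
is used to define the smooth structure. Note that $\pa_r$ is transversal to
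the horizons. By Sobolev embedding, \eqref{eq:conormal} implies that each of
these derivatives is $O(x^\ep)$ uniformly on $\bar X$.

The decay statement is as follows.

\begin{thm}\label{thm:asymptotics}
There is $\ep>0$, depending only on $m$ and $\Lambda$, with the following
property. If $u\in\CI((0,x_0]\times\bar X)$ and $\Box u=0$, then
$u-c\in\bcon^\ep_{\tfp}(\oM)$ near $\tfp$ for some constant $c$.
\end{thm}

No bound on $u$ as $x\to0$ is assumed. The smoothness which is assumed is
supplied by the general theory of the Cauchy problem.

\begin{prop}\label{prop:cauchy}
A solution of $\Box u=0$ with $\CI$ data on a space-like Cauchy surface
$\Sigma\subset\tM^\circ$ is $\CI$ on $(0,x_0]\times\bar X$ for some $x_0>0$.
\end{prop}

Together these give the main theorem, \cite[Theorem~1.3]{MSV}.

\begin{thm}\label{thm:main}
Let $u$ solve $\Box u=0$ with $\CI$ data on a space-like Cauchy surface
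$\Sigma\subset\tM^\circ$. Then, for some constant $c$ and with $\ep>0$ as
above,
\[
u-c\in\bcon^\ep_{\tfp}(\oM)=x^\ep\bcon^0_{\tfp}(\oM)
\quad\text{near }\tfp .
\]
\end{thm}

The idea of the proof is easily described. For a suitable time function
$\tau$ the wave equation has the form of a damped wave equation on $\bar X$,
\[
\pa_\tau^2u+B\pa_\tau u+Pu=0,\qquad P=A+3\Delta_\omega ,
\]
where $B$ and $A$ are ordinary differential operators in $r$, of orders one
and two, and $A\geq0$. In $L^2$ the damping $B$ is felt only at the horizons.
We use instead the inner product defined by $K=A+3$, for which $P$ is still
symmetric. In this inner product $B$ is \emph{strictly positive}
(Proposition~\ref{prop:damping}). The usual argument for a strictly damped
oscillator then gives exponential decay.

The original proof in \cite{MSV} uses the Mellin transform and the
continuation of a resolvent to a strip. It draws on the work of Mazzeo and
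Melrose \cite{MM}, S\'a Barreto and Zworski \cite{SZ} and Bony and H\"afner
\cite{BH}, and on the high energy estimates of the companion paper
\cite{MSV2}. The later microlocal proofs of Dyatlov \cite{Dy1,Dy2} and Vasy
\cite{Va}, which also treat rotating black holes, require resolvent estimates
at the trapped set and information on the resonances at bounded frequency.
Dafermos and Rodnianski \cite{DR} obtained decay faster than any power of
time from a Morawetz estimate. Their proof of that estimate couples
multipliers depending on the spherical harmonic with red-shift currents at
the horizons.

The work closest to ours is that of Mavrogiannis \cite{Ma}, who proved
exponential decay in physical space, building on a commutation found by
Holzegel and Kauffman \cite{HK} for $\Lambda=0$. Up to a constant factor our
$\tau$ is his time function, and $A=3\cG^*\cG$, where $\cG=r\mu^{1/2}\pa_r$ is
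his commutator. The favorable sign of the leading term in
Proposition~\ref{prop:damping} is the discovery of \cite{HK,Ma}. In those
papers the lower order terms are errors, to be controlled by a Morawetz
estimate; in \cite{Ma} this is the estimate of \cite{DR}. Holzegel,
Mavrogiannis and Velozo Ruiz \cite{HMV} have since given short proofs of
several Morawetz estimates, using the same radial function together with
Hardy inequalities. On de Sitter-Schwarzschild space, however, their result
concerns the conformal wave equation and solutions with zero spherical mean.

The new observation here is that the single lower order term can be absorbed
by the leading term and the flux through the horizons, for all admissible $m$
and $\Lambda$. This removes the Morawetz estimate from the argument, and all
frequencies are treated at once. The remaining steps adapt standard devices:
a small cross term is added to the energy, as for instance in \cite{HZ} and
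in the Lagrangian estimate of \cite{HK}, and radial derivatives are recovered
by a form of the red-shift commutation of \cite{DRlectures}. Both are carried
out in full, so the only result on wave equations that we quote is the
well-posedness of the Cauchy problem. The method uses the explicit form of
$\mu$, and it does not identify the optimal $\ep$.

In Section~\ref{sec:geometry} we prove Proposition~\ref{prop:cauchy} and
introduce $\tau$. Section~\ref{sec:estimates} contains the positivity of the
damping and a Poincar\'e inequality, from which
Theorem~\ref{thm:asymptotics} is deduced in Section~\ref{sec:asymptotics}.

\section{Geometry}\label{sec:geometry}

\subsection{Extension across the horizons}
Near either end of $I$, $r$ is a smooth function of $\mu=s_+s_-$, and
\eqref{eq:kruskal} turns \eqref{eq:metric} into
\[
g=-\lambda^{-2}\,ds_+\,ds_-
+\frac{(\mu')^2-4\lambda^2}{4\lambda^2\mu}\,dr^2-r^2\,d\omega^2 .
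\]
The coefficient of $dr^2$ is smooth by the choice of $\lambda$. Where
$s_+s_-=0$, the form $dr$ is a multiple of $ds_+$ or of $ds_-$, so $g$ is
non-degenerate there. This is the classical Kruskal extension which defines
$\tM^\circ$.

\begin{proof}[Proof of Proposition~\ref{prop:cauchy}]
The domain of dependence $D(\Sigma)$ of an acausal space-like hypersurface is
open and globally hyperbolic \cite[Chapter~14]{ON}, and smooth Cauchy data on
$\Sigma$ determine a unique solution of $\Box u=0$ on $D(\Sigma)$, which is
smooth. (See \cite[Theorem~3.2.11]{BGP} for compactly supported data; finite
speed of propagation removes this restriction.) Since $\Sigma$ is a Cauchy
surface, $D(\Sigma)$ contains $(0,x_0]\times\bar X$ for some $x_0>0$.
\end{proof}

This inclusion is the only consequence of the Cauchy property that is used.

\subsection{A time function adapted to the photon sphere}
Dividing $t$ and $r$ by $3m$ multiplies $g$ by a constant and replaces $x$ by
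a positive power of $x$. We may therefore assume that $3m=1$. Then
\[
\kappa=1-\Lambda\in(0,1),
\]
and $r_\bh<1<r_\ds$ because $\mu(1)=\kappa/3>0$. Define
\[
p=3r^2\mu,\qquad q=\sqrt{r(r+2)},\qquad h=(r-1)q .
\]
These are smooth on $I$, and $h$ changes sign at the photon sphere $r=1$.
Since $h^2=r^4-3r^2+2r$, we have
\begin{equation}\label{eq:ph}
p+h^2=\kappa r^4 .
\end{equation}
In particular, as $p$ vanishes at the endpoints,
\begin{equation}\label{eq:h-ends}
h(r_\bh)=-\sqrt\kappa\,r_\bh^2,\qquad h(r_\ds)=\sqrt\kappa\,r_\ds^2 .
\end{equation}
Using $q'=(r+1)/q$ one finds $h'=(2r^2+2r-1)/q$. From this and
\eqref{eq:ph},
\begin{equation}\label{eq:derivatives}
h'=\frac{2h}{r}+\frac3q,\qquad
p'=\frac{4p}{r}-\frac{6h}{q},\qquad
h''=\frac{2r^3+6r^2+3r+1}{q^3}.
\end{equation}
Following \cite{Ma}, set
\[
\tau=\nu t-\int_1^r\frac{h}{p}\,dr,\qquad \nu=\frac{\sqrt\kappa}{3}.
\]

\begin{lemma}\label{lemma:tau}
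We have $\tau=-\nu\log x+\psi(r)$ with $\psi\in\CI(I)$. In the coordinates
$(\tau,r,\omega)$,
\begin{equation}\label{eq:operator}
3r^2\Box=\pa_\tau^2+B\pa_\tau+P,
\end{equation}
where
\[
B=2h\pa_r+h',\qquad P=A+3\Delta_\omega,\qquad A=-\pa_r\,p\,\pa_r .
\]
\end{lemma}

\begin{proof}
The function $\psi=\tau+\nu\log x$ depends only on $r$, and near either end
\[
\psi'=-\frac1p\Big(h+\sqrt\kappa\,r^2\frac{\mu'}{2\lambda}\Big).
\]
The bracket vanishes at the endpoint by \eqref{eq:h-ends}, since
$\mu'=2\lambda$ at $r_\bh$ and $\mu'=-2\lambda$ at $r_\ds$. The zeros of $p$
are simple, so $\psi\in\CI(I)$.

In the new coordinates the vector fields $\pa_t$ and $\pa_r$ of
\eqref{eq:box} become $\nu\pa_\tau$ and $\pa_r-(h/p)\pa_\tau$. Thus
\[
3r^2\Box=\frac{\kappa r^4}{p}\pa_\tau^2
-\Big(\pa_r-\frac hp\pa_\tau\Big)(p\pa_r-h\pa_\tau)+3\Delta_\omega ,
\]
which is \eqref{eq:operator} by \eqref{eq:ph}.
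\end{proof}

From now on $\pa_r$ is taken at fixed $\tau$. The point of this choice of
$\tau$ is that both $\pa_\tau^2$ and $\Delta_\omega$ have constant
coefficients in \eqref{eq:operator}, so these terms commute with $A$.

\section{Spatial estimates}\label{sec:estimates}

All functions may be taken to be real. We write $\ip{\cdot}{\cdot}$ and
$\|\cdot\|$ for the inner product and norm of $L^2(\bar X;dr\,d\omega)$, and
$C$ for positive constants depending only on $\Lambda$. Because $p$ vanishes
on $\pa\bar X$, the operators $A$, $P$ and
\[
K=A+3
\]
are symmetric on $\CI(\bar X)$, with no boundary conditions. They commute
with each other, and
\begin{equation}\label{eq:K}
\ip{w}{Kw}=\int_{\bar X}\big(p(\pa_rw)^2+3w^2\big)\,dr\,d\omega .
\end{equation}

The following inequality is the heart of the proof.

\begin{prop}\label{prop:damping}
There is $c_0>0$ such that for all $w\in\CI(\bar X)$
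\[
\ip{Bw}{Kw}\geq c_0\big(\|\pa_rw\|^2+\|w\|^2\big).
\]
\end{prop}

\begin{proof}
Since $\omega$ is only a parameter, it suffices to consider $w\in\CI(I)$. We
have $(Bw)'=2hw''+3h'w'+h''w$. Two integrations by parts, in which the
boundary terms vanish with $p$, give
\begin{equation}\label{eq:BA}
\int_I Bw\,Aw\,dr=\int_I pw'(Bw)'\,dr
=\int_I\big(a\,(w')^2+ph''ww'\big)\,dr,
\end{equation}
where, by \eqref{eq:derivatives} and \eqref{eq:ph},
\[
a=2ph'-p'h=\frac{6(p+h^2)}{q}=\frac{6\kappa r^4}{q}>0 .
\]

Next, $wBw=(hw^2)'$. By \eqref{eq:h-ends} and the bound
$0<a/(2r)\leq3\sqrt\kappa\,r^2$,
\[
3\int_I wBw\,dr=3\sqrt\kappa\sum_{r\in\pa I}r^2w(r)^2
\geq\int_I\Big(\frac{a}{2r}\,w^2\Big)'\,dr .
\]
Add this to \eqref{eq:BA}. With $\delta=1/(r+2)$ we have $ra'/a=3+\delta$,
and so
\begin{equation}\label{eq:form}
\int_I Bw\,Kw\,dr\geq\int_I\frac{a}{r^2}
\Big((rw')^2+(1+\beta)(rw')w+\big(1+\tfrac\delta2\big)w^2\Big)\,dr,
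\end{equation}
where $\beta=rph''/a$.

It remains to check that the quadratic form in \eqref{eq:form} is positive
definite. As $\kappa<1$, \eqref{eq:ph} gives
$0\leq p\leq\kappa(r^4-h^2)=\kappa r(3r-2)$ on $I$. Hence
\[
0\leq\beta\leq\frac{(3r-2)(2r^3+6r^2+3r+1)}{6r^3(r+2)}
=\frac{6r^4+14r^3-3r^2-3r-2}{6r^3(r+2)}<1+\frac\delta3,
\]
the last step by discarding the three negative terms. Since $0<\delta<1$,
\[
(1+\beta)^2<\big(2+\tfrac\delta3\big)^2<4\big(1+\tfrac\delta2\big).
\]
The form is therefore positive definite at each point of the compact interval
$I$, and the proposition follows.
\end{proof}

We also need a Poincar\'e inequality.

\begin{lemma}\label{lemma:poincare}
If $v\in\CI(\bar X)$ and $\ip{v}{1}=0$, then
$\|v\|^2+\|Kv\|^2\leq C\ip{Pv}{Kv}$.
\end{lemma}

\begin{proof}
Integration by parts gives
\[
\ip{Pv}{Kv}=\|Av\|^2+\int_{\bar X}\big(3p|\nabla_\omega\pa_rv|^2
+3p(\pa_rv)^2+9|\nabla_\omega v|^2\big)\,dr\,d\omega ,
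\]
so it is enough to bound $\|v\|^2$. Let $v_0(r)$ be the spherical mean of
$v$. The Poincar\'e inequality on $\sphere^2$ gives
$\|v-v_0\|^2\leq\frac12\|\nabla_\omega v\|^2$. Since $\int_Iv_0\,dr=0$, the
Cauchy-Schwarz inequality gives
\begin{align*}
\int_Iv_0^2\,dr
&=\frac1{|I|}\iint_{r_1<r_2}\Big(\int_{r_1}^{r_2}v_0'\,dr\Big)^2dr_1\,dr_2\\
&\leq\int_I(r-r_\bh)(r_\ds-r)(v_0')^2\,dr
\leq C\int_{\bar X}p(\pa_rv)^2\,dr\,d\omega ,
\end{align*}
where we used that the zeros of $p$ are simple.
\end{proof}

\section{Asymptotics of solutions}\label{sec:asymptotics}

Let $u$ be as in Theorem~\ref{thm:asymptotics}. By Lemma~\ref{lemma:tau},
after a translation in $\tau$,
\begin{equation}\label{eq:wave}
u\in\CI([0,\infty)_\tau\times\bar X),\qquad \ddot u+B\dot u+Pu=0,
\end{equation}
where a dot denotes $\pa_\tau$. Define the energy
\[
E(\tau)=\ip{\dot u}{K\dot u}+\ip{Pu}{Ku}.
\]

\begin{prop}\label{prop:decay}
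There is $\gamma>0$, depending only on $\Lambda$, such that for each solution
of \eqref{eq:wave} there is a constant $c$ with
\[
\|\dot u(\tau)\|^2+\|u(\tau)-c\|^2\leq Ce^{-2\gamma\tau}E(0),
\qquad\tau\geq0 .
\]
\end{prop}

\begin{proof}
Put $N=\|\pa_r\dot u\|^2+\|\dot u\|^2$. As $P$ and $K$ are symmetric and
commute, Proposition~\ref{prop:damping} gives
\begin{equation}\label{eq:Edot}
\dot E=2\ip{\ddot u+Pu}{K\dot u}=-2\ip{B\dot u}{K\dot u}\leq-2c_0N .
\end{equation}

Write $u=v+b$, where $b(\tau)$ is the mean of $u$ over $\bar X$, and set
\[
W=\ip{Pv}{Kv},\qquad J=\ip{\dot u}{Kv}.
\]
Since $Pu=Pv$ is orthogonal to the constants, $E=\ip{\dot u}{K\dot u}+W$. So
by \eqref{eq:K} and Lemma~\ref{lemma:poincare},
\begin{equation}\label{eq:coercive}
\|\dot u\|^2+\|v\|^2+|J|\leq CE .
\end{equation}
By the equation,
\[
\dot J=-W-\ip{B\dot u}{Kv}+\ip{\dot u}{K\dot u}-3\|\dot b\|^2 .
\]
Here $\|Kv\|^2\leq CW$, while $\|B\dot u\|^2$ and $\ip{\dot u}{K\dot u}$ are
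at most $CN$. Thus $\dot J\leq-\frac12W+CN$, and after increasing $C$,
\begin{equation}\label{eq:Jdot}
\dot J\leq-\tfrac12E+CN .
\end{equation}

By \eqref{eq:Edot}, \eqref{eq:coercive} and \eqref{eq:Jdot} we can fix
$\eta>0$, depending only on $\Lambda$, so small that
\[
\tfrac12E\leq E+\eta J\leq2E,\qquad
\frac{d}{d\tau}(E+\eta J)\leq-\frac\eta2E\leq-\frac\eta4(E+\eta J).
\]
Then $E(\tau)\leq4e^{-2\gamma\tau}E(0)$ with $\gamma=\eta/8$, and
\eqref{eq:coercive} gives the required bound for $\dot u$ and $v$. Finally
$|\dot b|\leq C\|\dot u\|$, so $b(\tau)$ converges to a constant $c$ at the
same rate.
\end{proof}

It remains to show that all derivatives decay, at a rate which does not
depend on their order.

\begin{proof}[Proof of Theorem~\ref{thm:asymptotics}]
Fix $\sigma\in(0,\gamma)$ such that $4\sigma\leq3/q$ on $I$, and let
\[
\cH=e^{-\sigma\tau}L^2\big([0,\infty)\times\bar X;\ d\tau\,dr\,d\omega\big).
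\]
Let $\cS$ be the space of solutions of \eqref{eq:wave} for which the constant
$c$ of Proposition~\ref{prop:decay} is zero. Then $\cS\subset\cH$. The vector
fields $\pa_\tau$ and $\Omega_j$ commute with the equation. They map $\cS$ to
itself, because $\|\dot u\|\to0$ and $\Omega_ju$ has mean zero. So does
$\Delta_\omega=-\sum\Omega_j^2$.

We claim that $\pa_r^k\cS\subset\cH$ for all $k$. Let $k\geq1$ and suppose
that this holds for all lower orders. Take $u\in\cS$ and put $w=\pa_r^ku$.
Applying $\pa_r^{k-1}$ to the equation gives
\begin{equation}\label{eq:transport}
2h\dot w-p\,\pa_rw-kp'w=F,
\end{equation}
where $F$ is a linear combination, with coefficients in $\CI(I)$, of
$r$-derivatives of order at most $k-1$ of $u$, $\dot u$, $\ddot u$ and
$\Delta_\omega u$. These four functions lie in $\cS$, so $F\in\cH$.

Multiply \eqref{eq:transport} by $2r^nhw$, with $n=8k-6$, and integrate over
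$\bar X$. There are no boundary terms, and we obtain
\[
\dot Y+\ip{Qw}{w}=2\ip{F}{r^nhw},\qquad
Y=2\ip{r^nh^2w}{w},
\]
where $Q=(r^nhp)'-2kr^nhp'$. When \eqref{eq:derivatives} is inserted in $Q$,
the coefficient of $r^{n-1}hp$ is $n+6-8k=0$, and what is left is
\[
Q=\frac{3r^n}{q}\big(p+(4k-2)h^2\big)
\geq\frac{3r^n}{q}\big(\kappa r^4+h^2\big)
\geq 2c_k+4\sigma r^nh^2
\]
for some $c_k>0$. By the Cauchy-Schwarz inequality it follows that
\[
\dot Y+2\sigma Y+c_k\|w\|^2\leq C_k\|F\|^2 .
\]
Multiply by $e^{2\sigma\tau}$ and integrate over $[0,T]$. Since $Y\geq0$,
\[
c_k\int_0^Te^{2\sigma\tau}\|w\|^2\,d\tau\leq Y(0)+C_k\|F\|_{\cH}^2
\]
for every $T$. Hence $w\in\cH$, which proves the claim.

Now let $u$ be any solution of \eqref{eq:wave}. Then $u-c\in\cS$, so every
product of the vector fields $\pa_\tau$, $\pa_r$, $\Omega_j$ maps $u-c$ into
$\cH$. By Lemma~\ref{lemma:tau}, $x\pa_x=-\nu\pa_\tau$, and the radial
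derivative at fixed $x$ is $\pa_r+\psi'\pa_\tau$. Moreover
$d\tau\,dr\,d\omega=\nu\,\frac{dx}{x}\,dr\,d\omega$ as densities, and
$e^{-\sigma\tau}$ is comparable to $x^{\nu\sigma}$. Therefore $u-c$ satisfies
\eqref{eq:conormal} with $\ep=\nu\sigma$.
\end{proof}

In view of Proposition~\ref{prop:cauchy}, this also proves
Theorem~\ref{thm:main}.

\begin{rem}
The limit can be read off from the solution on any level set of $\tau$. By
\eqref{eq:wave}, $\ip{\dot u+Bu}{1}$ is independent of $\tau$. Letting
$\tau\to\infty$ and using \eqref{eq:h-ends}, we find (with $3m=1$)
\[
c=\frac{1}{4\pi\sqrt\kappa\,(r_\bh^2+r_\ds^2)}
\int_{\bar X}(\dot u+Bu)\,dr\,d\omega .
\]
\end{rem}

\end{document}
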